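# Heteroskedastic SVARs with correlated shocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Identification through heteroskedasticity normally assumes that the structural shocks are uncorrelated. We assume only that their correlation matrix is constant, and show that the classical identification condition survives. When volatilities vary continuously, a shock is identified if and only if its volatility is proportional to that of no other shock. With at least three variables, two regimes never identify the model, three give local but not always global identification, and four give global identification at almost every parameter point, however large the system. In Gaussian models with persistent stochastic volatility, the identified set is the same as if volatility were observed, and a permutation test yields confidence sets with finite-sample coverage. Extensions allow for omitted homoskedastic shocks, non-invertibility, and arbitrary serial and cross-correlation of the shocks.

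*Keywords*: heteroskedastic SVAR, correlated shocks, point and set identification, stochastic volatility.

## I. Introduction

Changes in volatility are widely used to identify structural vector autoregressions (SVARs) and simultaneous equations without instruments or exclusion restrictions. The standard theory has a simple conclusion. A shock is identified exactly when its variance is not proportional to that of another shock, and shocks with proportional variances are identified up to a rotation. Bacchiocchi, Bastianin, Kitagawa and Mirto (2024), henceforth BBKM, characterize the resulting identified sets with two regimes. They leave further regimes and unknown break dates to future work.

This theory assumes that the shocks are uncorrelated. The assumption is strong whenever a shock is the error of a behavioural equation. One omitted determinant of both supply and demand violates it, and so does news that reaches two asset markets at once. With two regimes it cannot be tested. A researcher therefore needs to know whether the conclusions come from the volatility changes or from orthogonality.

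Our main contribution shows that orthogonality can be dropped without changing the identification condition. We let the shocks have an arbitrary, unknown, constant correlation matrix. If volatilities vary continuously, a shock is identified if and only if its volatility is proportional to no other (Theorem 1 and Corollary 1). Nothing else is required of the correlations, the impact matrix or the volatility paths. One scalar may drive all volatilities, their range may be arbitrarily small, and some shocks may be homoskedastic. We also derive the full identified set when the condition fails.

Second, we determine how many regimes are needed for identification at almost every parameter point. The answer is three for two variables and four for every larger system (Theorem 2). Three regimes always match the parameter count. Yet a three-regime model with uncorrelated shocks can be observationally equivalent to one in which every correlation is 7/8.

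Third, we show that regimes and break dates need not be observed. Under persistent latent volatility, a Gaussian model has the same identified set as under observed volatility (Theorem 5). The identifying restriction is that the signs of the structural shocks are serially independent, which leads to an exact test. We also allow for omitted homoskedastic shocks (Theorem 3) and for general dynamics (Theorem 4).

The usual proofs rely on the fact that competing structures differ by a matrix that commutes with the variance shifts. This fails for correlated shocks. Instead, we extend the equations linking two structures to complex volatilities and follow their solutions to infinity. There the most volatile shocks dominate whatever their correlation, and this forces the two structures to agree.

Section II presents the model and the identification results. Section III treats latent volatility and inference, Section IV gives two examples, and Section V concludes. The Appendix contains the proofs.

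### I.1 Related literature

For uncorrelated shocks, the main results are due to Sentana and Fiorentini (2001), Rigobon (2003), Lanne and Lütkepohl (2008), and Lanne, Lütkepohl and Maciejowska (2010). Lewis (2021) treats latent volatility of unknown form. Milunovich (2026) collects the theory in a single necessary and sufficient condition, which Corollary 1 extends to correlated shocks.

One existing way to admit correlation keeps the *covariances* of the shocks constant (Rigobon and Sack, 2004; Lewbel, 2012; Rothenhäusler et al., 2015). Another keeps their *correlations* constant, as in Bollerslev (1990). Klein and Vella (2010) use the latter restriction in a triangular model with two equations. Chau (2015) shows by simulation that the Lewbel and Klein–Vella estimators can be badly biased under the wrong form of heteroskedasticity. Theorem 3 allows both forms at once.

The closest papers are Weber (2010) and Xu, Parkkonen, Magliacane and Hyvärinen (2026). Weber introduces structural constant conditional correlation to identify simultaneous GARCH systems. Xu et al. study dependent sources that are rescaled across observed domains. They prove that the whole mixing matrix is identified when the rescalings are sufficiently diverse. Our basic model, and the fact that it can be identified, are thus due to earlier work. To our knowledge, the necessary and sufficient condition for each shock, the identified set, the exact number of regimes, and Theorems 3–5 are new.

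The idea of recovering a coordinate system from the flags it determines at infinity comes from the geometry of symmetric spaces (Mostow, 1973). We apply it through valuations. Our test follows the literature on exact sign-based inference (Campbell and Dufour, 1995).

## II. HSVARs with correlated shocks: definitions and identification

### II.1 Econometric framework

Let $y_t$ have dimension $n\ge2$ and follow

$$
y_t=\Pi x_t+u_t,\qquad u_t=B\varepsilon_t,\qquad \varepsilon_t=D_t\eta_t. \tag{1}
$$

Here $x_t$ contains a constant and lags, $B$ is nonsingular, and $D_t$ is a positive diagonal matrix of volatilities. The standardized shocks $\eta_t$ have mean zero and a positive definite correlation matrix $R$. The usual heteroskedastic SVAR (HSVAR) imposes $R=I$. The columns of $B$ are impact responses, holding the other shocks fixed, and the rows of $B^{-1}$ are the structural equations. Since $\Pi$ is a reduced-form parameter, a column of $B$ determines the responses at all horizons.

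In this section the data reveal the covariance matrix of $u_t$ in each state $s$ of a set $\mathcal S$:

$$
\Omega_s=BD_sRD_sB',\qquad D_s=\operatorname{diag}(\sigma_{1s},\dots,\sigma_{ns}). \tag{2}
$$

The state can be a regime, the value of a covariate, or the past of a GARCH process. For a random state, we take $\mathcal S$ to be the support of $D_t$, to which almost sure restrictions on correlations extend by continuity. No distributional assumption is made. We call $r_{ij}(s)=\sigma_{is}/\sigma_{js}$ a *volatility ratio*.

**Definition 1 (Identified set).** A structure $(\tilde B,\tilde R,\{\tilde D_s\})$ is *equivalent* to $(B,R,\{D_s\})$ if it generates the same $\Omega_s$ for all $s$. We then call $\tilde B$ *admissible*. The identified set is the set of admissible matrices.

Writing $A=\tilde B^{-1}B$, equivalence means that

$$
AD_sRD_sA'=\tilde D_s\tilde R\tilde D_s\qquad\text{for all }s. \tag{3}
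$$

Thus $\tilde B$ is admissible exactly when the correlation matrix of $AD_sRD_sA'$ does not depend on $s$.

**Definition 2 (Identified shock).** Shock $i$ is *identified* if, for every admissible $\tilde B$, column $i$ of $A$ has a single nonzero entry, and that entry is the only nonzero one in its row. The model is identified if all shocks are, that is, if $A$ is always a monomial matrix.

An identified shock, its impulse responses and its structural equation are determined up to scale, sign and label. The correlation between two identified shocks is determined up to sign.

### II.2 A preliminary result

Call two columns of a matrix *linked* if some row has nonzero entries in both, or if a chain of such pairs joins them. The following proposition drives the paper. We allow complex matrices for later use, and write $A^*$ for the conjugate transpose.

**Proposition 1 (Rigidity).** *Let $A$ be a nonsingular complex $n\times n$ matrix, and let $R$ and $\tilde R$ be Hermitian positive definite. Consider all positive diagonal matrices $D=\operatorname{diag}(d)$ and $\tilde D$ such that*

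$$
ADRDA^*=\tilde D\tilde R\tilde D. \tag{4}
$$

*If columns $i$ and $j$ of $A$ are linked, then $d_i/d_j$ takes at most $4^n$ values on this set.*

*Proof.* See Appendix A.1.

A structure that mixes two true shocks can therefore fit only finitely many values of their relative volatility. The bound does not depend on $A$, $R$ or $\tilde R$.

### II.3 Point and set identification

Put shocks $i$ and $j$ in the same *proportionality class* if $r_{ij}$ is constant on $\mathcal S$.

**Theorem 1 (Identification without orthogonality).** *Consider any structure satisfying (2).*

1. *If $r_{ij}$ takes more than $4^n$ values for every $j\ne i$, then shock $i$ is identified.*
2. *If $r_{ij}$ is constant for some $j\ne i$, then shock $i$ is not identified.*
3. *Suppose that each ratio is either constant or takes more than $4^n$ values. Then the identified set consists of the matrices $BHP$, where $P$ is a permutation matrix and $H$ is nonsingular and block diagonal with respect to the proportionality classes.*

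*Proof.* See Appendix A.2.

A continuous function on a connected set is either constant or takes infinitely many values. This gives the following characterization.

**Corollary 1.** *Suppose that $\mathcal S$ is connected and the volatilities are continuous in $s$. Whatever the correlation matrix, a shock is identified if and only if its volatility is proportional to that of no other shock.*

**Remark 1.** This is the condition that applies when $R=I$ is imposed. Dropping orthogonality costs identifying information only inside a class of size $m\ge2$, where rotations are replaced by all nonsingular transformations. Suppose that an equation assigned to this class obeys linear restrictions $Fa=0$. Let the columns of $A_C$ be the true coefficient vectors of the class. The equation is then determined up to scale exactly when $\operatorname{rank}(FA_C)=m-1$. Completing identification in this way takes $m(m-1)$ restrictions, compared with $m(m-1)/2$ in Theorem 2 of BBKM.

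**Remark 2.** Theorem 1 applies to any subset of states. Let $s$ be continuous time, and suppose that every ratio is continuous and constant on no interval. We may then let $B$ and $R$ break at finitely many unknown dates. Applying the theorem between consecutive breaks of the two competing structures identifies all shocks away from those dates.

### II.4 How many regimes are needed

The bound $4^n$ protects against every coincidence among the parameters. Far fewer regimes suffice when such coincidences are excluded.

Let $\mathcal S=\{1,\dots,M\}$ and normalize $D_1=I$. The parameter $(B,R,D_2,\dots,D_M)$ ranges over an open subset of a Euclidean space, on which we use Lebesgue measure. It is *locally identified* if it has a neighbourhood containing no other equivalent parameter.

**Theorem 2 (Number of regimes).**

1. *If $M=2$, the model is not identified, even locally, at any parameter point.*
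2. *If $n=2$, the model is identified if and only if $r_{12}$ takes at least three values.*
3. *If $n\ge3$ and $M=3$, the model is locally identified at almost every parameter point. It is not identified on a nonempty open set.*
4. *If $M\ge4$, the model is identified at almost every parameter point.*
5. *If $M>3n/2+1$, then for almost every $(D_2,\dots,D_M)$ the model is identified at every $(B,R)$.*

*Proof.* See Appendix A.3.

With three regimes, the numbers of moments and parameters both equal $3n(n+1)/2$. Parts 3 and 4 show that this order condition understates the requirement by exactly one regime when $n\ge3$. Part 5 places no genericity condition on $R$. In particular it covers $R=I$, where it guarantees that no structure with correlated shocks fits the data.

### II.5 Omitted shocks and general dynamics

Homoskedastic omitted shocks or measurement errors add a constant matrix to the covariance. Consider

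$$
\Omega_s=\Gamma+BD_sRD_sB', \tag{5}
$$

where $\Gamma$ is an unknown symmetric matrix, which may differ between equivalent structures. This nests constant covariances and constant correlations. The overall correlation of the structural errors now varies with the state.

**Theorem 3 (Omitted shocks).** *In model (5), suppose that for each $j\ne i$ one of the following holds:*

- *(a) no nonzero polynomial in two variables vanishes at all the pairs $(\sigma_{is},\sigma_{js})$;*
- *(b) $\sigma_{js}$ is constant, while $\sigma_{is}$ takes infinitely many values.*

*Then, in every equivalent structure, some column of $\tilde B$ is proportional to column $i$ of $B$.*

*Proof.* See Appendix A.4.

Condition (a) holds if the two volatilities have a joint density. Condition (b) describes event studies in which only the volatility of the policy shock changes.

We next drop invertibility and serial uncorrelatedness. Let $y_t=\Theta(L)D_s\eta_t$ within state $s$, where $\eta_t$ is any stationary process with spectral density $S(\omega)$. Suppose that the data reveal the spectral density in each state, as they do when regimes are long:

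$$
f_s(\omega)=\Theta(\omega)D_sS(\omega)D_s\Theta(\omega)^*. \tag{6}
$$

Here $\Theta(\omega)$ denotes the transfer function. In the true structure and in its competitors, we require only that $\Theta(\omega)$ be nonsingular and $S(\omega)$ positive definite at almost every frequency.

**Theorem 4 (General dynamics).** *If every volatility ratio takes more than $4^n$ values, any other factorization of the form (6) satisfies $\tilde\Theta(\omega)=\Theta(\omega)\Delta(\omega)P$ almost everywhere. The matrix $\Delta(\omega)$ is diagonal, and the permutation $P$ does not depend on $\omega$.*

*Proof.* See Appendix A.4.

Thus the relative responses of the variables to each shock are identified at almost every frequency. For a dynamic system $A(L)y_t=D_s\eta_t$, each equation is identified up to a scalar filter. This holds although the errors may be correlated with one another at all leads and lags.

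## III. Latent volatility and inference

### III.1 Identification from signs

We now suppose that only the distribution of the process $u_t$ is known.

**Assumption 1.** The $\eta_t$ are i.i.d. $N(0,R)$. The process $D_t$ is strictly stationary and independent of the process $\eta_t$.

**Assumption 2 (Persistence).** If a bounded measurable function of the volatility ratios at date $t$ is serially uncorrelated, it is almost surely constant.

A scalar factor common to all volatilities is unrestricted by Assumption 2, so multivariate Student $t$ innovations are covered. The assumption holds in the two leading cases.

- Let the ratios be functions of independent stationary Gaussian AR(1) processes with nonzero coefficients $\phi_1,\dots,\phi_q$. A function with normalized Hermite coefficients $g_\alpha$ has lag-two autocovariance $\sum_{\alpha\ne0}g_\alpha^2\prod_l\phi_l^{2\alpha_l}$. This vanishes only if the function is constant.
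- Let the ratios be functions of a stationary finite Markov chain with nonsingular transition matrix. By the Cayley–Hamilton theorem, the identity is a linear combination of positive powers of that matrix. Zero autocovariances at positive lags then imply zero variance.

For a candidate $\tilde B$, define $e_t=\tilde B^{-1}u_t$ and $z_{kl,t}=\operatorname{sign}(e_{kt}e_{lt})$.

**Theorem 5 (Latent volatility).** *Under Assumptions 1 and 2, the following are equivalent for a nonsingular $\tilde B$:*

- *(a) each series $z_{kl,t}$, $k<l$, is serially uncorrelated;*
- *(b) $\tilde B$ is admissible in the sense of Definition 1, with $\mathcal S$ the support of $D_t$;*
- *(c) the process $u_t$ has the law of $\tilde B\tilde D_t\tilde\eta_t$ for some positive diagonal process $\tilde D_t$ and some i.i.d. process $\tilde\eta_t$.*

*Proof.* See Appendix A.5.

Theorems 1 and 2 therefore apply unchanged when volatility is latent. The competitors in (c) are unrestricted in every other respect. Their shocks may be non-Gaussian and mutually dependent, and their volatilities may respond to those shocks.

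### III.2 A confidence set with finite-sample coverage

For a candidate $(\tilde B,\tilde\Pi)$, compute $z_{kl,t}$ from $e_t=\tilde B^{-1}(y_t-\tilde\Pi x_t)$, $t=1,\dots,T$. Let $\hat c_{kl}(h)$ be its sample autocovariance, with divisor $T$, and set

$$
W_T=\sum_{k<l}\sum_{h=1}^{T-1}2^{-h}\hat c_{kl}(h)^2 .
$$

Recompute $W_T$ after each permutation of the dates of the vectors $e_t$. The $p$-value is the share of permutations that give a value at least as large as the observed one.

**Proposition 2.** *If the $\eta_t$ in (1) are i.i.d., the candidates with $p$-value above $\alpha$ include $(B,\Pi)$ with probability at least $1-\alpha$, for every $T$ and every volatility process. If Assumptions 1 and 2 hold and $D_t$ is ergodic, the $p$-value of $(\tilde B,\Pi)$ tends to zero almost surely for every inadmissible $\tilde B$.*

*Proof.* See Appendix A.5.

Projection gives confidence sets for impulse responses under a unit-effect normalization. Their coverage does not depend on whether, or how strongly, the shocks are identified.

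## IV. Two examples

*Supply and demand.* Let the structural errors be $p-\beta q$ and $q-\alpha p$. Their correlation is constant exactly when, for some constant $\tau$,

$$
-\alpha\,\Omega_{s,11}+(1+\alpha\beta)\,\Omega_{s,12}-\beta\,\Omega_{s,22}=\tau\sqrt{\det\Omega_s}\qquad\text{for all }s.
$$

So we look for a vector $\xi$ orthogonal to all the vectors $(\Omega_{s,11},\Omega_{s,12},\Omega_{s,22},\sqrt{\det\Omega_s})$. After a nonsingular change of coordinates, these vectors are proportional to $(r,1,1/r,0)$, with $r=r_{12}(s)$. Three distinct ratios therefore determine $\xi$ up to scale. The two structural equations are the linear factors of

$$
\xi_1p^2+\xi_2pq+\xi_3q^2 .
$$

Rigobon's two-regime solution results from imposing $\xi_4=0$.

*Three regimes are not enough.* Let $n=M=3$ and $B=R=I$. In regime $m$, shock $m$ has variance 22 and the others have variance 1. Every ratio takes three distinct values. Now take

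$$
A=\begin{pmatrix}3&1&1\\1&3&1\\1&1&3\end{pmatrix},
\qquad\text{so that}\qquad
A\operatorname{diag}(22,1,1)A'=\begin{pmatrix}200&70&70\\70&32&28\\70&28&32\end{pmatrix}. \tag{7}
$$

All correlations equal $70/80=28/32=7/8$. By symmetry the same holds in the other two regimes. Hence $\tilde B=A^{-1}$ is admissible, although it mixes all three shocks. A fourth regime with unit variances rules it out, because the correlations of $AA'$ equal $7/11$.

## V. Conclusion

Once volatility varies enough, orthogonality is not needed to identify a heteroskedastic SVAR. With constant correlations, non-proportional volatilities remain necessary and sufficient under continuous variation, and four regimes suffice generically. The correlations of the shocks are then parameters that the data determine.

Some restriction on the correlations is unavoidable, since every matrix is admissible if they may vary freely. We do not claim that $4^n$ is sharp. The best constant is 2 for two variables and at least 3 for larger systems. It also remains open whether Theorem 5 extends to general non-elliptical shocks.

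## Appendix A. Proofs

We use three standard facts.

**(F1)** Every valuation on a field extends to any larger field, possibly with a larger ordered value group (Engler and Prestel, 2005, Section 3.1). In particular, if $f$ is transcendental over a subfield, there is a valuation $v$ that is trivial on that subfield and has $v(f)<0$.

**(F2)** A subset of $\mathbb C^N$ defined by equations of degree at most two has at most $2^N$ irreducible components. Indeed, by Bézout's inequality (Fulton, 1998, Section 8.4), intersecting with a quadric does not increase $\sum_Z2^{\dim Z}\deg Z$, where the sum runs over components.

**(F3)** Projections of semialgebraic sets are semialgebraic and do not have larger dimension. A semialgebraic map with finite fibres preserves dimension (Bochnak, Coste and Roy, 1998, Chapters 2 and 9).

For $J\subset\{1,\dots,n\}$, let $E_J$ be the corresponding coordinate subspace of $\mathbb C^n$ and let $d_J=\prod_{l\in J}d_l$. Write $\wedge^qX$ for the matrix of $q\times q$ minors of $X$, with rows and columns indexed by sets of size $q$. The Cauchy–Binet formula gives $\wedge^q(XY)=(\wedge^qX)(\wedge^qY)$. If $X$ is Hermitian positive definite, so is $\wedge^qX$.

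### A.1 The rigidity result

**Lemma A.1.** *Let $\mathbb K\supset\mathbb C$ be a field with a valuation $v$ that is trivial on $\mathbb C$. Let $A$, $R$ and $\tilde R$ be as in Proposition 1, and let $\Gamma$ be any complex matrix. Suppose that $D=\operatorname{diag}(d)$ and $\tilde D=\operatorname{diag}(\tilde d)$ have nonzero diagonal entries in $\mathbb K$ and satisfy*

$$
ADRDA^*=\Gamma+\tilde D\tilde R\tilde D. \tag{8}
$$

*If $v(d_i)<0$ and $I=\{l:v(d_l)\le v(d_i)\}$, then $AE_I$ is a coordinate subspace.*

*Proof.* Let $\mathcal O$ be the valuation ring, whose residue field contains $\mathbb C$. Denote the matrix in (8) by $X$, and put $p=|I|$. Let $\mu_q$ be the least valuation of an entry of $\wedge^qX$, with $\mu_0=0$.

*Step 1: the left side of (8).* Multiplication by a nonsingular complex matrix does not change the least valuation of the entries. So $\mu_q$ can be computed from $\wedge^q(DRD)$, whose entries are $d_Jd_{J'}\det R_{JJ'}$. All principal minors of $R$ are nonzero, and therefore

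$$
\mu_q=2\min_{|J|=q}v(d_J).
$$

Every index in $I$ has negative valuation, so

$$
\mu_0>\mu_1>\dots>\mu_p=2v(d_I). \tag{9}
$$

Moreover, $I$ is the only set of size $p$ that attains the minimum. Hence $d_I^{-2}\wedge^pX$ has entries in $\mathcal O$, and its residue is

$$
\det(R_{II})\,ww^*, \tag{10}
$$

where $w\neq0$ is column $I$ of $\wedge^pA$. This matrix has rank one.

*Step 2: the right side of (8).* Let $N=\{k:v(\tilde d_k)<0\}$. Set $\delta_k=\tilde d_k$ for $k\in N$ and $\delta_k=1$ otherwise, and let $\Delta=\operatorname{diag}(\delta)$. Then $X=\Delta U\Delta$, with

$$
U=\Delta^{-1}\Gamma\Delta^{-1}+(\Delta^{-1}\tilde D)\tilde R(\Delta^{-1}\tilde D).
$$

The entries of $U$ lie in $\mathcal O$, and $U_{NN}$ has residue $\tilde R_{NN}$. The minors of $X$ are $\delta_J\delta_{J'}\det U_{JJ'}$. For $J\subset N$, the principal minor has valuation exactly $2v(\delta_J)$, because $\det\tilde R_{JJ}\ne0$.

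Every minor, of any size, has valuation at least $2v(\delta_N)$. Thus $\mu_{|N|}=2v(\delta_N)$ is the smallest of all the $\mu_q$. By (9), $|N|\ge p$.

Let $\mathcal J$ be the family of sets of size $p$ that minimize $v(\delta_J)$. Since $|N|\ge p$, all of them lie in $N$. Hence $\mu_p=2v(\delta_J)$ for $J\in\mathcal J$. It follows that $\delta_J/d_I$ has a nonzero residue $x_J$ for $J\in\mathcal J$, and has residue zero for every other $J$ of size $p$. The residue of $d_I^{-2}\wedge^pX$ therefore has entries

$$
x_Jx_{J'}\det\tilde R_{JJ'}\qquad(J,J'\in\mathcal J),
$$

and zeros elsewhere. The principal submatrix of $\wedge^p\tilde R$ indexed by $\mathcal J$ is positive definite. So this residue has rank $|\mathcal J|$.

*Step 3: comparison.* By (10), $\mathcal J$ consists of a single set $J$, and $w$ is supported on $J$. Since $w$ is the exterior product of the columns of $A$ indexed by $I$, these columns span $E_J$. ∎

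*Proof of Proposition 1.* Regard (4) as a system of quadratic equations in $(d,\tilde d)\in\mathbb C^{2n}$, in which $A^*$ is a fixed matrix. By (F2), the solution set has at most $4^n$ irreducible components. Let $Z$ be a component containing a positive solution. It suffices to prove that $d_i/d_j$ is constant on $Z$ whenever $i$ and $j$ are linked.

Let $\mathbb K$ be the field of rational functions on $Z$. All the coordinates $d_l$ and $\tilde d_k$ are nonzero elements of $\mathbb K$. Partition the indices into groups, putting $l$ and $l'$ together if $d_l/d_{l'}\in\mathbb C$.

Fix a group $C$, an index $i\in C$ and an index $j\notin C$. Then $d_i/d_j$ is transcendental over $\mathbb C$. By (F1), some valuation on $\mathbb K$, trivial on $\mathbb C$, has $v(d_i/d_j)<0$. By homogeneity, $(d/d_j,\tilde d/d_j)$ also solves (4). Lemma A.1, with $\Gamma=0$, gives a set $I$ for which $AE_I$ is a coordinate subspace. This set contains $C$ and does not contain $j$.

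Intersecting these subspaces over all $j\notin C$ shows that $AE_C$ is a coordinate subspace. Since $A$ is nonsingular, different groups yield coordinate subspaces with disjoint index sets. So no row of $A$ has nonzero entries in two different groups. Linked columns thus lie in the same group. ∎

### A.2 Proof of Theorem 1

*Part 1.* Let $\tilde B$ be admissible. By (3) and Proposition 1, column $i$ of $A$ is linked to no other column. Any row with a nonzero entry in column $i$ therefore has no other nonzero entry. Nonsingularity implies that there is exactly one such row.

*Part 2.* We show that every matrix $BHP$ as in part 3 is admissible, with no condition on the nonconstant ratios. Permutations only relabel shocks, so take $P=I$. Write $D_s=T_sD_0$, where $D_0$ is a fixed positive diagonal matrix and $T_s$ is a positive multiple of the identity on each class. Then $T_s$ commutes with $H$, and

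$$
H^{-1}D_sRD_s(H^{-1})'=T_s\big[H^{-1}D_0RD_0(H^{-1})'\big]T_s .
$$

The correlation matrix of the right side does not depend on $s$, as required.

If $r_{ij}$ is constant, we may thus replace the columns $b_i,b_j$ of $B$ by $b_i+b_j,\ b_i-b_j$. No column of the resulting matrix is proportional to $b_i$.

*Part 3.* It remains to prove that no other matrix is admissible. By Proposition 1, each row of $A$ is supported within one class. By linear independence, at most $m$ rows are supported within a class of size $m$. Since there are $n$ rows in total, there are exactly $m$. So $A$ is block diagonal after a permutation of its rows, and $\tilde B=BA^{-1}$ has the stated form. ∎

### A.3 Proof of Theorem 2

*Part 1.* If $D_2$ has a repeated diagonal entry, apply the construction in Appendix A.2 with a nondiagonal $H$ close to the identity.

Otherwise, $G=BD_2B^{-1}$ has distinct positive eigenvalues and satisfies $G\Omega_1G'=\Omega_2$. Choose $K\ne0$ with $K\Omega_1+\Omega_1K'=0$, and set $G_t=Ge^{tK}$. Then $G_t\Omega_1G_t'=\Omega_2$. For small $t$ we can write $G_t=B_tD_{2,t}B_t^{-1}$, with $B_t$ close to $B$ and $D_{2,t}$ positive diagonal. Scale the columns of $B_t$ so that $R_t=B_t^{-1}\Omega_1(B_t^{-1})'$ is a correlation matrix. Then $(B_t,R_t,D_{2,t})$ is equivalent to the true structure and close to it.

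If $B_t^{-1}B$ were monomial, the diagonal of (3) would give $G_t=G$. This is false for small $t\ne0$.

*Part 2.* Let $\rho$ be the true correlation and $r=r_{12}(s)$. The correlation $\tilde\rho$ of $AD_sRD_sA'$ satisfies

$$
\frac{\tilde\rho}{\sqrt{1-\tilde\rho^2}}
=\frac{A_{11}A_{21}\,r+A_{12}A_{22}\,r^{-1}+\rho(A_{11}A_{22}+A_{12}A_{21})}{|\det A|\sqrt{1-\rho^2}} .
$$

If this has the same value at three distinct values of $r$, then $A_{11}A_{21}=A_{12}A_{22}=0$, so $A$ is monomial.

Suppose instead that $r$ takes only the values $r_1$ and $r_2$, which may coincide. Take $A_{11}=A_{22}=1$, $A_{21}=t$ and $A_{12}=t\,r_1r_2$, with $t\neq0$ small. The numerator is the same at $r_1$ and $r_2$, and $A$ is not monomial.

*Part 3.* Let $\Psi(B,R,D_2,D_3)=(\Omega_1,\Omega_2,\Omega_3)$. This is a polynomial map between spaces of equal dimension. Consider a point where $R=I$ and every ratio takes three distinct values. Suppose that a perturbation $(BK,E,\dot D_2,\dot D_3)$ lies in the kernel of the derivative, where $E$ is symmetric with zero diagonal. With $\dot D_1=0$, we have

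$$
KD_m^2+D_m^2K'+D_mED_m+2D_m\dot D_m=0,\qquad m=1,2,3.
$$

For $k\ne l$, the $(k,l)$ entry gives

$$
K_{kl}+E_{kl}\,r_{kl}(m)+K_{lk}\,r_{kl}(m)^2=0 .
$$

This quadratic has three distinct roots, so its coefficients vanish. The diagonal entries then give $K_{kk}=0$ from $m=1$, and hence $\dot D_2=\dot D_3=0$. So the point is regular. The Jacobian determinant is thus a nonzero polynomial, which proves local identification almost everywhere.

Now take the second example of Section IV. If $n>3$, add uncorrelated shocks with $\sigma_{lm}=c_l^m$ for distinct constants $c_l>5$, and extend $A$ by an identity block. Normalize the first regime in both structures. We obtain points $\theta_0$ and $\theta_1$ with $\Psi(\theta_0)=\Psi(\theta_1)$, whose impact matrices do not differ by a monomial matrix. The point $\theta_0$ has $R=I$ and three distinct values of each ratio, so it is regular.

The image of any neighbourhood of $\theta_0$ therefore contains a neighbourhood of $\Psi(\theta_1)$. Hence every $\theta$ close to $\theta_1$ is equivalent to a point close to $\theta_0$. The monomial matrices are closed in the set of nonsingular matrices, so these points $\theta$ are not identified.

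*Part 4.* It suffices to treat $M=4$. The Jacobian computation above holds for every $n\ge2$. By Sard's theorem, the critical values of $\Psi$ form a null set. Its preimage is also null, because $\Psi$ is a local diffeomorphism outside a null set. So, for almost every $\theta=(B,R,D_2,D_3)$, all points equivalent to $\theta$ in the first three regimes are regular. They are then isolated, and hence countably many.

Fix such a $\theta$ and an equivalent point for which $A$ is not monomial. Two columns of $A$ are linked. By Proposition 1, this competitor can also match the fourth regime only if one ratio of entries of $D_4$ lies in a finite set. This confines $D_4$ to a null set. Taking the countable union over competitors, almost every $D_4$ excludes them all.

The set of unidentified parameters is semialgebraic, hence measurable. Fubini's theorem shows that it is null.

*Part 5.* Suppose that identification fails for some $(B,R)$, with a matrix $A$ that is not monomial. Let $C$ be a maximal set of linked columns of size $p\ge2$. As in Appendix A.2, exactly $p$ rows are supported in $C$. They form a nonsingular $p\times p$ matrix $\bar A$ whose columns are all linked. Rescale these rows to unit length.

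By (3), the correlation matrix of $\bar A(D_m)_{CC}R_{CC}(D_m)_{CC}\bar A'$ is the same for every $m$. Its value is determined by $(\bar A,R_{CC})$, since $D_1=I$. Let $x_m\in\mathbb R^{p-1}$ collect the ratios of the volatilities in $C$ to one of them.

Consider the semialgebraic set of all $(\bar A,R_{CC},x_2,\dots,x_M)$ with these properties. By Proposition 1, its projection onto $(\bar A,R_{CC})$ has finite fibres. By (F3), its dimension is at most

$$
p(p-1)+\tfrac12p(p-1)<(M-1)(p-1).
$$

Its projection onto $(x_2,\dots,x_M)$ is therefore null. This confines $(D_2,\dots,D_M)$ to a null set that does not depend on $(B,R)$. There are finitely many choices of $C$. ∎

### A.4 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Equivalence gives

$$
AD_sRD_sA'=\Gamma_0+\tilde D_s\tilde R\tilde D_s,\qquad \Gamma_0=\tilde B^{-1}(\tilde\Gamma-\Gamma)(\tilde B^{-1})'.
$$

Let $Y\subset\mathbb C^{2n}$ be the Zariski closure of the set of pairs of true and competing volatility vectors. Equation (8) holds on $Y$, with $\Gamma_0$ as the constant matrix. Each of the finitely many irreducible components of $Y$ contains a positive point, so no coordinate vanishes identically on it.

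Fix $j\ne i$. Under (a), $d_i$ and $d_j$ are algebraically independent on some component. Otherwise, the product of one polynomial relation from each component would contradict (a). Under (b), $d_j$ is constant and $d_i$ is nonconstant on some component.

In both cases, $d_i$ is transcendental over $\mathbb C(d_j)$ in the function field of that component. By (F1), there is a valuation that is trivial on $\mathbb C(d_j)$ and satisfies $v(d_i)<0=v(d_j)$. Lemma A.1 gives a set $I$ containing $i$, but not $j$, such that $AE_I$ is a coordinate subspace.

Intersecting over $j\ne i$ shows that column $i$ of $A$ has one nonzero entry. The claim follows from $B=\tilde BA$. ∎

*Proof of Theorem 4.* Choose a finite set of states on which every ratio already takes more than $4^n$ values. For almost every $\omega$, the two factorizations agree in all these states. Apply Proposition 1 with

$$
A=\tilde\Theta(\omega)^{-1}\Theta(\omega),\qquad R=S(\omega),\qquad \tilde R=\tilde S(\omega).
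$$

No two columns of $A$ are linked, so $A$ is monomial.

If $A_{ki}\ne0$, the $(k,k)$ entry of (4) shows that $\tilde\sigma_{ks}/\sigma_{is}$ is constant on the chosen states. No two true volatilities are proportional there. So $k$ determines $i$, independently of $\omega$. ∎

### A.5 Proofs of Theorem 5 and Proposition 2

*Proof of Theorem 5.* Conditional on the volatility path, the vectors $e_t=AD_t\eta_t$ are independent and Gaussian. Let $\rho_{kl}(D_t)$ denote their conditional correlations. These are continuous functions of the volatility ratios. Sheppard's formula gives

$$
E\big[z_{kl,t}\mid\{D_\tau\}\big]=g_{kl}(D_t),\qquad g_{kl}=\frac2\pi\arcsin\rho_{kl}.
$$

Consequently, for $h\ge1$,

$$
\operatorname{Cov}(z_{kl,t},z_{kl,t+h})=\operatorname{Cov}\big(g_{kl}(D_t),g_{kl}(D_{t+h})\big).
$$

If (a) holds, Assumption 2 makes each $g_{kl}(D_t)$ almost surely constant. So each $\rho_{kl}$ is constant on the support of $D_t$, which is (b).

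If (b) holds, let $\tilde D_t$ contain the conditional standard deviations of $e_t$, and put $\tilde\eta_t=\tilde D_t^{-1}e_t$. Given the volatility path, the $\tilde\eta_t$ are i.i.d. $N(0,\tilde R)$. They are therefore i.i.d. unconditionally, which gives (c).

If (c) holds, the sign vectors of $e_t$ have the law of those of $\tilde\eta_t$. They are thus i.i.d., and (a) follows. ∎

*Proof of Proposition 2.* At $(B,\Pi)$, the sign vector of $e_t$ equals that of $\eta_t$. These vectors are i.i.d., and $W_T$ depends on the data only through them. Exchangeability implies that the $p$-value is at most $\alpha$ with probability at most $\alpha$.

For the second claim, Theorem 5 gives a nonzero autocovariance of some $z_{kl,t}$ at some lag $h\ge1$. The process $(D_t,\eta_t)$ is ergodic, being the product of an ergodic process and an independent i.i.d. one. Hence $\liminf_TW_T>0$ almost surely.

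Now fix the data, and let $a_1,\dots,a_T$ be the centred values of one of the sign series. Then $|a_t|\le2$ and $\sum_ta_t=0$. Under a uniform random permutation, $T^2\hat c(h)^2$ is a sum of at most $T^2$ products of four such values.

At most $3T$ products have a repeated index, and each is bounded by 16. In any other product, the fourth factor has conditional mean equal to minus the sum of the first three, divided by $T-3$. Its expectation is thus at most $48/(T-3)$ in absolute value.

So the permutation mean of $\hat c(h)^2$ is at most $96/(T-3)$, uniformly in $h$ and in the data. By Markov's inequality, the $p$-value is at most

$$
\frac{48\,n(n-1)}{(T-3)\,W_T},
$$

which tends to zero almost surely. ∎
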